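# Order & Width in Quarkonium Suppression

Claude

*Autonomous unpublished manuscript*

**Abstract:** Sequential suppression requires that a hot medium damp higher quarkonium states more strongly than lower ones. I prove that the first-order thermal widths of all S-states increase with excitation, for a class of complex potentials containing the standard screened and unscreened forms. For the ground state, much weaker assumptions suffice; this includes a proof of the 1980 conjecture of Bertlmann and Martin on quarkonium radii. Explicit examples show that a higher state can otherwise be the narrower one.

## 1. Sequential Suppression

Quarkonia can serve as a thermometer of strongly interacting matter because different states dissolve at different temperatures [1,2]. In the work summarized by Satz [3], the order of these thresholds was found by solving the Schrödinger equation numerically for real potentials taken from the lattice. Collision broadening was left out, and was named there as the missing ingredient of a conclusive study.

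Broadening is now described by an imaginary part of the potential [4,5]. Whether the real part is screened is still debated [6,7]. The ordering has nevertheless persisted. It is seen in $\Upsilon$ production [8], and lattice correlators indicate $\Gamma_{1S}<\Gamma_{1P}<\Gamma_{2S}<\Gamma_{2P}<\Gamma_{3S}$ [9]. Averaging the imaginary potential over the wave functions approximately reproduces these widths [10].

Why should the order be so insensitive to the input? The usual answer is that higher states are larger. Excited wave functions oscillate, however, and the rigorous results known to me stop at the first radial excitation.

Martin showed that for concave potentials the 2S wave function at the origin is smaller than that of the 1S [11], so that their densities cross only once. Bertlmann and Martin obtained $\langle r^2\rangle_{1S}<\langle r^2\rangle_{1P}<\langle r^2\rangle_{2S}$ under conditions on higher derivatives of the potential [12]. They conjectured that $\langle r^2\rangle_{1S}<\langle r^2\rangle_{2S}$ for every increasing potential; a recent reexamination still needs the extra conditions [13]. Recent comparison theorems order the ground-state densities of different potentials, but for excited states their spatial results concern the nodes [14].

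Here I prove that conjecture and order the widths of the entire S-wave tower. The results concern the order of the thresholds and not their numerical values.

## 2. Widths in Matter

We write the potential at a given temperature as $V(r)-i\Gamma(r)/2$. In units $\hbar=m_Q=1$, the real reduced wave functions satisfy

$$-\psi''+\left(V+\frac{\lambda}{r^2}\right)\psi=E\psi,\qquad \lambda=\ell(\ell+1). \tag{1}$$

By the width of a normalized state we mean

$$\Gamma_\psi=\int_0^\infty \Gamma(r)\,\psi^2\,dr . \tag{2}$$

This is the exact initial decay rate, and it is the pole width to first order in $\Gamma$. Up to a conventional factor of two, it is the quantity compared with lattice data in [10].

Throughout, $V$ is nondecreasing and no more singular than $-1/r$ at the origin. Bound states have $E<V(\infty)$, so they vanish as $r^{\ell+1}$ at the origin and at least exponentially at infinity. The damping $\Gamma(r)\ge0$ is nondecreasing, polynomially bounded and not constant on $r>0$. We shall prove three statements.

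- **I.** If $\Gamma$ is convex, then $\Gamma_{1S}<\Gamma_{2S}$. The case $\Gamma=r^2$ is the conjecture of Bertlmann and Martin.

- **II.** If $V$ is concave, then the 1S state is strictly narrower than every other bound state, whatever the shape of $\Gamma$.

- **III.** Let $V$ be concave and twice continuously differentiable, and put $K=2V+rV'$. Let $\Gamma$ be locally absolutely continuous. Suppose that for some bounded continuous weight $g(r)>0$,

$$\frac{V''}{g},\qquad -\frac{K'}{g},\qquad \frac{\Gamma'}{g}\qquad\text{are nondecreasing in } r. \tag{3}$$

  Then two bound states $u,v$ with $E_u<E_v$ satisfy $\Gamma_u<\Gamma_v$ if **(a)** both are S-states, or **(b)** $u$ has no node, $v$ has one node, and $\ell_v\le\ell_u$.

Statement III(a) is the main result, and we shall see in section 5 that the standard potentials satisfy (3). Statement II was previously available for comparisons with the 2S and with nodeless states [11,12]. The concavity it assumes follows at $T=0$ from reflection positivity [15]; in a medium it is a hypothesis.

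The proofs use three classical identities (see [16] for such methods). For two states with $\Delta=E_v-E_u>0$, the Wronskian $W=u'v-uv'$ vanishes at $0$ and $\infty$ and obeys

$$W'=\omega\,uv,\qquad \omega=\Delta-\frac{\lambda_v-\lambda_u}{r^2},\qquad \left(\frac vu\right)'=-\frac{W}{u^2}. \tag{4}$$

For concave $V$, differentiation with Eq. (1) gives the local force and virial relations

$$H_\psi(r)\equiv\psi'^2+\left(E-V-\frac{\lambda}{r^2}\right)\psi^2=\int_r^\infty\left(V'-\frac{2\lambda}{s^3}\right)\psi^2\,ds, \tag{5}$$

$$q_\psi(r)\equiv rH_\psi-\psi\psi'=\int_0^r(2E-K)\,\psi^2\,ds=\int_r^\infty(K-2E)\,\psi^2\,ds. \tag{6}$$

We note one consequence of Eq. (4), valid for any $V$. For a pair of type (b) we have $\omega>0$. With both functions positive near the origin, $W$ rises up to the node of $v$ and then falls to zero. Hence $W>0$, and $v/u$ is strictly decreasing.

## 3. The Ground State in Matter

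Does attraction alone make the 2S state larger than the 1S? Let $u$ and $v$ be the normalized 1S and 2S functions, and let $z$ be the node of $v$. We fold both functions about $z$, a device used for a single solution by Sturm and by Makai [17]. For $t\ge0$ put

$$u_\pm(t)=u(z\pm t),\qquad v_\pm(t)=|v(z\pm t)|,\qquad f_\pm=v_\pm/u_\pm ,$$

with $u_-=v_-=0$ for $t\ge z$. On $0<t<z$, the ratios $a=v_+/v_-$ and $b=u_+/u_-$ both start from 1 and satisfy

$$(v_-^2a')'=\delta V\,v_+v_-,\qquad (u_-^2b')'=\delta V\,u_+u_-, \tag{7}$$

where $\delta V=V(z+t)-V(z-t)\ge0$. Since $v_-^2a'$ vanishes at $t=0$, the ratio $a$ is nondecreasing. The ratio $b$ may decrease at first, but once $b'\ge0$ it remains so.

We claim that $f_+/f_-=a/b$ is nondecreasing. Where $b'<0$ this is evident. Where $b'(t)\ge0$, the product $ab=u_+v_+/(u_-v_-)$ is nondecreasing on $[t,z)$. Eq. (4) gives

$$\frac{f_\pm'(t)}{f_\pm(t)}=\frac{\Delta}{u_\pm(t)v_\pm(t)}\int_t^\infty u_\pm v_\pm\,ds , \tag{8}$$

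and therefore $f_+'/f_+\ge f_-'/f_-$. This proves the claim, and hence $f_+\ge f_-$.

The function $f_+$ increases strictly from zero. It must cross 1 at some $t_*$, since otherwise $|v|<u$ everywhere. Thus $v_+^2-u_+^2$ changes sign once, from negative to positive, at $t_*$.

Now define $\theta=\max(1-b^{-2},0)$ for $t<z$ and $\theta=1$ for $t\ge z$. By the behavior of $b$, this function is nondecreasing. We have

$$Z\equiv(v_+^2-v_-^2)-(u_+^2-u_-^2)\;\ge\;\theta\,(v_+^2-u_+^2). \tag{9}$$

For $b\le1$ this follows from $a\ge1$. For $b>1$ it follows from $v_+^2-v_-^2\ge f_+^2(u_+^2-u_-^2)$. For $t\ge z$ it is an equality.

Let $d=\int_0^\infty(v_+^2-u_+^2)\,dt$. Normalization gives $\int Z\,dt=2d$, so Eq. (9) implies $2d\ge\theta(t_*)\,d$. Since $\theta\le1$, we find $d\ge0$. The weight $t\theta(t)$ is nondecreasing and not constant, so that

$$\langle r\rangle_{2S}-\langle r\rangle_{1S}=\int_0^\infty tZ\,dt\;>\;t_*\theta(t_*)\,d\;\ge0 . \tag{10}$$

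Because $v/u$ is monotonic, $v^2-u^2$ is negative precisely on one interval $(r_1,r_2)$, with $0\le r_1<r_2=z+t_*$. Let $\Lambda(r)$ be the straight line which agrees with $\Gamma$ at $r_1$ and $r_2$. Then

$$\Gamma_{2S}-\Gamma_{1S}=\int_0^\infty(\Gamma-\Lambda)(v^2-u^2)\,dr+\Lambda'\,\big(\langle r\rangle_{2S}-\langle r\rangle_{1S}\big). \tag{11}$$

For convex $\Gamma$ both terms are nonnegative, and both vanish only if $\Gamma$ is constant. This proves I.

We turn to II. Let $V$ be concave, $u>0$ the ground state and $v$ any other normalized bound state. With

$$D(r)=\int_0^r(u^2-v^2)\,ds$$

we have $\Gamma_v-\Gamma_u=\int D\,d\Gamma$, so it suffices to show that $D>0$ for all $r>0$.

If this fails, $D$ has a global minimum $D(R)\le0$ at some finite $R>0$. Choosing the sign of $v$, we have $u=v$ and $u'\ge v'$ at $R$. Since $-dV'$ is a positive measure, Eq. (5) and an integration by parts give

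$$H_u(R)-H_v(R)\ge-V'(R)D(R)-\int_R^\infty D\,dV'\ge-V'(\infty)D(R)\ge0 .$$

Written out, this says that at $R$

$$(u'-v')(u'+v')\ge\omega u^2 . \tag{12}$$

We now derive the opposite inequality. Let $z$ be the last zero of $v$ in $[0,R)$. Then $W(z)\le0\le W(R)$, and $uv>0$ on $(z,R]$. The function $\omega$ is either a positive constant or strictly increasing, so Eq. (4) forces $\omega(R)>0$. Eq. (12) then gives $u'>|v'|$ at $R$, and in particular $W(R)>0$.

Let $z_1$ be the last zero of $W$ in $[z,R)$. We have $\omega\ge0$ on $(z_1,R]$, for otherwise $W$ would turn negative after $z_1$. Moreover, $u'(R)>0$ requires $V(R)<E_u$, since $u$ would otherwise grow without bound. By Eq. (1), both $u$ and $v$ are therefore concave and positive on $(z_1,R]$.

It follows that $\ln(uv)$ lies below its tangent at $R$, whose slope is $(u'+v')/u>0$. Hence, with all values taken at $R$,

$$u\,(u'-v')=\int_{z_1}^R\omega\,uv\,dr<\frac{\omega u^3}{u'+v'} . \tag{13}$$

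This contradicts Eq. (12) and proves II.

## 4. Excited States in Matter

How can we compare two states whose densities cross many times? Instead of counting crossings, we ask how far each state extends beyond a given radius. We define

$$Q_\psi(r)=\int_r^\infty\psi^2\,ds,\qquad M_\psi(r)=\int_r^\infty gQ_\psi\,ds,\qquad L_\psi=\frac{M_\psi}{Q_\psi}. \tag{14}$$

If $G'=g$, then $L_\psi(r)$ is the mean of $G(s)-G(r)$ over separations $s>r$. It is the mean residual life of probability theory [18], and it does not depend on the normalization of $\psi$. We shall show that

$$L_v(r)>L_u(r)\qquad\text{for all } r\ge0. \tag{15}$$

This implies III. Indeed, $(\ln M)'=-g/L$, so Eq. (15) makes $M_v/M_u$ increasing. For normalized states this ratio starts at $L_v(0)/L_u(0)>1$, and so $M_v>M_u$ everywhere. For a function $f$ with nondecreasing $h=f'/g$, two integrations by parts give

$$\int_R^\infty f\psi^2\,dr=f(R)\,Q_\psi(R)+h(R)\,M_\psi(R)+\int_R^\infty M_\psi\,dh . \tag{16}$$

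Taking $f=\Gamma$ and $R=0$, we obtain $\Gamma_v>\Gamma_u$.

To prove Eq. (15), we first need the sign of $K-2E$. By (3), $K'$ can change sign only from positive to negative, and $K\ge2V>2E$ at large $r$. Hence there is a radius $r_0$ with $K\le2E$ below it and $K>2E$ above it. The two integrals in Eq. (6) then show that $r_0>0$ and

$$q_\psi(r)\ge0\qquad\text{for all } r. \tag{17}$$

From here on, $r_0$ refers to the state $v$.

Next we classify the radii $R>0$. We call $R$

- *inner*, if $u$ has no zero on $(0,R]$ and $|v/u|$ decreases there;
- *outer*, if $u$ has no zero on $(R,\infty)$ and $|v/u|$ strictly increases there;
- *central*, if both states are S-states and $E_v-V(R)\ge1/(4R^2)$.

Every $R>0$ is of one of these kinds, and all large $R$ are outer. In case (b) this follows from the monotonicity of $v/u$: radii below the node of $v$ are inner, and the others are outer.

In case (a), consider $\kappa=r^2(E_v-V)-1/4$. It satisfies $\kappa'=r(2E_v-K)$, so it rises up to $r_0$ and then falls, tending to $-\infty$. If $R$ is not central, $\kappa$ is therefore negative on all of $(0,R]$ or on all of $[R,\infty)$. In the variable $\tau=\ln r$, the function $\chi=v/\sqrt r$ obeys $d^2\chi/d\tau^2=-\kappa\chi$ and vanishes as $\tau\to\pm\infty$. On the interval in question it can have neither a positive maximum nor a negative minimum, so it has no zero. The same holds for $u$, since $E_u<E_v$. From $W=\Delta\int_0^r uv=-\Delta\int_r^\infty uv$ we conclude that $R$ is inner in the first case and outer in the second.

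At an outer radius, the density of $v$ beyond $R$ is that of $u$ multiplied by an increasing function, so that $L_v(R)>L_u(R)$. If Eq. (15) fails, there is thus a largest $R\ge0$ with $L_v(R)=L_u(R)$, and it is not outer. We rescale both states so that

$$Q_u(R)=Q_v(R)=1 .$$

Then $M_v=M_u$ and $M_v'=M_u'$ at $R$, while $M_v>M_u$ beyond $R$. This requires

$$v^2(R)\ge u^2(R), \tag{18}$$

since otherwise $Q_v>Q_u$, and hence $M_v<M_u$, just beyond $R$.

We now apply Eq. (16) to $f=-K$, which (3) permits. The boundary terms agree for the two states, so that $\int_R^\infty K(v^2-u^2)\,dr\le0$. If $R=0$, we first cap $K'/g$ at a constant near the origin and then remove the cap by monotone convergence. Eq. (6) gives

$$q_v(R)-q_u(R)\le-2\Delta . \tag{19}$$

This excludes $R=0$, where both $q$'s vanish.

Suppose that $R$ is inner. Let $c$ be the value of $v^2/u^2$ at $\min(r_0,R)$. By Eq. (18) we have $c\ge1$, and by construction $(2E_v-K)(v^2-cu^2)\ge0$ on $(0,R)$. Using Eqs. (6) and (17),

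$$q_v(R)\ge c\int_0^R(2E_v-K)\,u^2\,dr\ge c\,q_u(R)\ge q_u(R),$$

which contradicts Eq. (19). This completes case (b).

There remains a central $R$. At this radius we put

$$w=v^2-u^2,\qquad p=vv'-uu',\qquad \eta=H_v-H_u,\qquad k^2=E_v-V .$$

Eq. (18) states that $w\ge0$. Eq. (16) with $f=V'$, together with Eq. (5), gives $\eta\ge0$. Eq. (19) reads

$$p\ge R\eta+2\Delta . \tag{20}$$

Direct multiplication shows that $W^2=p^2-w\,(v'^2-u'^2)$, and by definition $v'^2-u'^2=\eta-k^2w-\Delta u^2$. Since $k^2\ge1/(4R^2)$,

$$W^2\;\ge\;p^2-w\eta+\frac{w^2}{4R^2}\;=\;p^2-R^2\eta^2+\left(\frac{w}{2R}-R\eta\right)^2\;\ge\;4\Delta^2 . \tag{21}$$

On the other hand, the Cauchy–Schwarz inequality gives

$$|W(R)|=\Delta\left|\int_R^\infty uv\,dr\right|\le\Delta . \tag{22}$$

These two bounds are incompatible. Hence no such $R$ exists, and Eq. (15) and statement III are proved.

## 5. Screening and Damping

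Do the potentials used for the quark-gluon plasma satisfy condition (3)? We consider the screened form of [2],

$$V(r)=\sigma\,\frac{1-e^{-\mu r}}{\mu}-\alpha\,\frac{e^{-\mu r}}{r}, \tag{23}$$

where $\sigma,\alpha,\mu\ge0$ may depend on temperature in any way. For $\mu=0$ this is the unscreened Cornell potential, and for $\sigma=0$ it is the Debye potential. It is increasing and concave, and with $g=e^{-\mu r}$ we find

$$\frac{V''}{g}=-\sigma\mu-\alpha\left(\frac2{r^3}+\frac{2\mu}{r^2}+\frac{\mu^2}{r}\right),\qquad \frac{K'}{g}=\sigma(3-\mu r)+\alpha\left(\frac1{r^2}+\frac\mu r-\mu^2\right). \tag{24}$$

The first expression is nondecreasing and the second nonincreasing. Statement III therefore applies whenever $e^{\mu r}\Gamma'(r)$ is nondecreasing. This includes every convex damping, in particular a linear rise and the dipole form $\Gamma\propto r^2$ [5].

For $\mu>0$ it also includes the saturating form of hard thermal loop theory [4], $\Gamma\propto\phi(\mu r)$, with

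$$\phi(x)=2\int_0^\infty\frac{y\,dy}{(y^2+1)^2}\left(1-\frac{\sin xy}{xy}\right). \tag{25}$$

Since $\phi'(0)=0$, we only have to show that $\phi'+\phi''>0$. Let $A=e^{-x}\mathrm{Ei}(x)$ and $B=e^xE_1(x)$, so that $A'=1/x-A$ and $B'=B-1/x$. In terms of the standard integral

$$S(x)=\int_0^\infty\frac{\sin xy}{y^2+1}\,dy=\frac{A+B}{2}$$

we have $\phi=1-S/x+S'$. Differentiating gives

$$J\equiv\frac{2x^3e^x}{x+2}\,(\phi'+\phi'')=\frac{e^x\left[(2x^3-2x^2+3x-2)B+4x-2x^2\right]}{x+2}-\mathrm{Ei}(x),$$

$$J(0^+)=0,\qquad J'=\frac{4x^2e^x}{(x+2)^2}\left[(x^2+2x+2)B-(x+1)\right]. \tag{26}$$

By Jensen's inequality, $B=\int_0^\infty e^{-y}\,dy/(x+y)>1/(x+1)$. Hence $J'>0$ and $J>0$, as required.

For all these media, and for any quark mass, the states which are still bound thus obey

$$\Gamma_{1S}<\Gamma_{2S}<\Gamma_{3S}<\dots,\qquad \Gamma_{1S}<\Gamma_{1P}<\Gamma_{2P}. \tag{27}$$

In addition, $\Gamma_{1P}<\Gamma_{2S}$ whenever $E_{1P}<E_{2S}$. This level order holds if $\nabla^2V>0$ for all $r>0$ [16], and hence for the Cornell potential with $\sigma>0$. In that case we obtain $\Gamma_{J/\psi}<\Gamma_{\chi_c}<\Gamma_{\psi'}$.

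We can now add collision broadening to the pattern of [3]. Call a state dissolved when it is unbound, or when its width reaches a fixed positive multiple of its distance below the open flavor threshold. In each chain of Eq. (27), the higher state is both broader and closer to threshold, and it is unbound whenever the lower one is. The lowest temperatures at which the states dissolve therefore satisfy

$$T_{1S}\ge T_{2S}\ge T_{3S}\ge\dots,\qquad T_{1S}\ge T_{1P}\ge T_{2P}. \tag{28}$$

In a rate description without regeneration, the survival probabilities $\exp(-\int\Gamma_\psi\,dt)$ are ordered in the same way along every cooling history. The order is therefore preserved by any common average over the collision geometry.

The thermal mass shifts are ordered as well. The function $U=\alpha-\partial V/\partial\mu$ has $e^{\mu r}U'=\sigma r+\alpha\mu$, so it is an admissible $\Gamma$. By III and the Feynman–Hellmann theorem, at fixed $\sigma$ and $\alpha$,

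$$\frac{\partial}{\partial\mu}\left(E_{(n+1)S}-E_{nS}\right)<0 . \tag{29}$$

Screening thus reduces every S-level spacing for as long as both levels exist.

## 6. Inversions

Could a higher state ever be the narrower one? Three examples show that it can, once the conditions of section 2 are relaxed.

Attraction alone is not enough for a general damping. In a hard spherical well of unit radius, $\psi_{nS}=\sqrt2\sin n\pi r$. The increasing function $\Gamma=2r-r^2$, continued as a constant for $r>1$, gives $\Gamma_{nS}=2/3+1/(2\pi^2n^2)$. The inversion $\Gamma_{2S}<\Gamma_{1S}$ persists in a sufficiently deep finite well.

Concavity, which protects the ground state, does not order 2S and 3S. Take $V=36(r-1)$ for $r\le1$ and $V=\epsilon(r-1)$ for $r\ge1$, with small $\epsilon>0$. Let $\xi(r,E)$ be the S-wave solution with $\xi(0)=0$ and $\xi'(0)=1$, and put $N(E)=\xi'(1)^2+E\,\xi(1)^2$, which does not depend on $\epsilon$. For a normalized S-state with probability $P$ inside $r=1$, Eq. (5) gives

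$$\psi'(0)^2=36P+\epsilon(1-P),\qquad N(E)=\frac{\epsilon(1-P)}{36P+\epsilon(1-P)} . \tag{30}$$

A smaller $N$ thus means larger $P$ and larger $\psi'(0)^2$.

To evaluate $N$, we use the solutions $y_1=\sum a_jx^{3j}$ and $y_2=\sum b_jx^{3j+1}$ of $y''=-36xy$, with

$$a_0=b_0=1,\qquad a_j=-\frac{12\,a_{j-1}}{j(3j-1)},\qquad b_j=-\frac{12\,b_{j-1}}{j(3j+1)} .$$

With $x_0=1+E/36$, we have $\xi=y_2(x_0)\,y_1(x_0-r)-y_1(x_0)\,y_2(x_0-r)$. Summing the alternating series through $j=10$ gives $y_1(1)=-0.5683$, $y_1'(1)=2.3804$ and $y_2(1)=-0.2519$, each to within $10^{-4}$. Therefore

$$N'(0)=y_2(1)^2+\frac{y_1(1)\,y_1'(1)}{18}<-0.01 . \tag{31}$$

At $\epsilon=0$ and $E=0$, both $\xi(1)=y_2(1)$ and $\xi'(1)=y_1(1)$ are negative, and zeros of $\xi$ are at least $\pi/6$ apart. So $\xi$ has exactly one node, and there is exactly one negative level. The min-max principle then gives $0\le E_{2S}<E_{3S}\to0$ as $\epsilon\to0$.

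By Eqs. (30) and (31), $P_{3S}>P_{2S}$ for small $\epsilon$. A damping which steps up at $r=1$ thus has $\Gamma_{3S}<\Gamma_{2S}$. The 3S state also has the larger wave function at the origin. These strict inequalities survive a slight smoothing to a strictly concave potential. Martin's theorem [11] therefore does not extend to all radial levels under concavity alone, although such an extension has been claimed [19].

Finally, even concave $V$ and convex $\Gamma$ together do not order the whole tower. With $x=r-\rho$, take $V=x$ for $x\le0$, $V=\epsilon x$ for $x\ge0$, and $\Gamma=\max(x,0)$. At energy $E=\epsilon^{2/3}\nu$, the decaying solution is $\mathrm{Ai}(\epsilon^{1/3}x-\nu)$ for $x\ge0$. It continues as $c_1\mathrm{Ai}(x-E)+c_2\mathrm{Bi}(x-E)$ for $x\le0$. As $\rho\to\infty$ at fixed $\epsilon$, the Airy asymptotics show that the S-levels become dense and that, uniformly for bounded $\nu$,

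$$\sqrt\rho\;\Gamma_\psi\to\frac{\pi\,\epsilon^{-2/3}}{c_1^2+c_2^2}\int_0^\infty y\,\mathrm{Ai}^2(y-\nu)\,dy . \tag{32}$$

At the first Airy zero, $\nu\simeq2.34$, matching at $x=0$ gives $c_1^2+c_2^2=O(\epsilon^{2/3})$. At $\nu=3$, which is not a zero, this sum stays bounded away from zero as $\epsilon\to0$. For small $\epsilon$ and large $\rho$, the levels near the lower energy are thus broader by an arbitrarily large factor. Some further condition on the force, such as (3), is needed.

## Summary

- For the Cornell potential and its screened form (23), the thermal widths of all bound S-states increase with excitation. This holds for every convex damping and, with screening, for hard thermal loop damping at the same Debye mass. The order of the $\Upsilon$, $\Upsilon'$ and $\Upsilon''$ thresholds is then independent of all parameters.

- The 1S state is narrower than the 2S for every attractive potential and convex damping, which proves the conjecture of Bertlmann and Martin. For concave potentials it is the narrowest of all states, for any increasing damping.

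- Weaker binding does not by itself imply a larger width. With a concave potential, an inversion can occur already between 2S and 3S.

- The results are for the widths defined by Eq. (2). They do not order the exact poles at strong damping, and they do not include regeneration. Of the lattice hierarchy [9], the position of the 2P state between 2S and 3S remains unproved. So does the order of 2S and 3S for an unscreened potential with saturating damping.
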